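# A short proof of the Cartier–DeWitt-Morette theorem, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartier and DeWitt-Morette assert that a Gaussian ($s=1$) or oscillatory ($s=i$) integral over paths driven by vector fields solves an evolution equation quadratic in the Lie derivatives. For $s=i$ this is false as printed: on the flat torus the equation can have no solution. We prove a corrected theorem. The main argument is one integration by parts and a telescoping sum, and it treats both values of $s$, every signature, and tensor and spinor fields together. On a compact manifold it gives the Gaussian case with no added hypothesis. It gives the oscillatory case whenever the generator is essentially skew-adjoint and, for a definite form without drift, whenever a smooth solution exists. We also treat noncompact manifolds.

## 1. Introduction

### The claim

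Let $Y,X_1,\dots,X_d$ be complete smooth vector fields on a manifold $N$. Let $s\in\{1,i\}$, and let $h$ be an invertible real symmetric matrix, positive definite if $s=1$. For a path $z:[0,T]\to\mathbb R^d$ with $z(0)=0$ and $\dot z\in L^2$, let $x\cdot\Sigma(T,z)$ be the endpoint of the solution of $dx=X_\alpha\,dz^\alpha+Y\,dt$ starting at $x$.

The main theorem of [CD], formulas (II.1), (II.2) and (II.47), says that for $\phi\in C_c^\infty$ the integral

$$U_T\phi(x)=\int\mathcal Dz\;\exp\Big(-\frac\pi s\int_0^Th_{\alpha\beta}\dot z^\alpha\dot z^\beta dt\Big)\,\phi\big(x\cdot\Sigma(T,z)\big)\tag{1}$$

exists, that $U_TU_{T'}=U_{T+T'}$ for $T,T'>0$, and that $\Psi(T)=U_T\phi$ solves

$$\partial_T\Psi=L\Psi,\qquad \Psi(0)=\phi,\qquad L=\frac s{4\pi}h^{\alpha\beta}\mathcal L_{X_\alpha}\mathcal L_{X_\beta}+\mathcal L_Y .\tag{2}$$

Tensor and spinor fields $\phi$ are allowed. The map $\Sigma$ is constructed in [CD, Appendix C] for compact $N$.

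### The printed statement is false

**Example 1.** On $(\mathbb R/2\pi\mathbb Z)^2$ take $s=i$, $h=I$, $Y=0$ and the orthonormal frame

$$X_1=\cos y\,\partial_x+\sin y\,\partial_y,\qquad X_2=-\sin y\,\partial_x+\cos y\,\partial_y .$$

Then $X_1^2+X_2^2=\partial_x^2+\partial_y^2-\partial_x$. The function $\phi=\sum_{k\ge1}e^{-\sqrt k}e^{ikx}$ is smooth. If a continuous curve of distributions solves (2), its coefficient of $e^{ikx}$ is

$$e^{-\sqrt k}\,e^{(k-ik^2)T/4\pi}.$$

For $T>0$ this grows exponentially in $k$, which is impossible for a distribution. So (2) has no solution, whatever meaning is given to (1).

This kind of ill-posedness is classical [Ta]. The example shows that it occurs under all the hypotheses of [CD]. **The theorem therefore cannot be proved at its printed strength.** The argument in [CD] asserts integrability after (II.22) and integrates the remainder in (II.62) without an estimate. For $s=1$, its Appendix A defers the justification.

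### Previous results

For $s=1$ there are two standard proofs.

- The probabilistic proof uses Itô calculus, smoothness of stochastic flows and the Wong–Zakai theorem [El, IW, Ku].
- The analytic proof first obtains a semigroup and a core from PDE theory and then applies Chernoff's theorem [Ch]. This is done in [MMRS] for scalar elliptic operators on manifolds of bounded geometry.

For $s=i$, the flat case is due to Nelson [Ne] and Albeverio–Høegh-Krohn [AH]. Integrals of type (1) have been constructed on compact Lie groups for finite sums of eigenfunctions [DMM], and on the Heisenberg group [DMP]. Those proofs use the group structure and Chernoff's theorem. Fukushima [Fu] proves convergence of a different time slicing on compact Riemannian manifolds.

### What is new

The main contribution is the proof of Theorem 1(a). It constructs the integral, produces a smooth solution, and gives the semigroup law and a rate of convergence. It uses no stochastic calculus, PDE existence theorem, semigroup generation theorem or product formula. Its only tools beyond calculus are Sobolev embedding and Arzelà–Ascoli.

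The proof does not use positivity, so it applies unchanged to tensors and to damped oscillatory integrals. The oscillatory statements follow in a few lines each. I know of no earlier proof of them for general vector fields, and of no earlier counterexample to the printed theorem.

The underlying ideas are classical. Convergence from stability and consistency is due to Lax–Richtmyer [LR] and Trotter [Tr]. Building a semigroup from products that are stable in more than one norm appears in [KW]. Complex variances in path integrals are studied in [Ca]. No result of [CD] is used below.

## 2. Definitions and statements

Let $E\to N$ be a Hermitian vector bundle, and fix a smooth positive density on $N$. A *test section* is a smooth section with compact support. As in [CD, (II.10)], we work in a basis in which $h=\operatorname{diag}(h_\alpha)$ with $h_\alpha=\pm1$.

Put $X_0=Y$. Suppose the flow of each $X_\alpha$ lifts to a one-parameter group of linear automorphisms of $E$. Write $R_\alpha(r)$ for the pullback on sections and $D_\alpha=R_\alpha'(0)$. Then

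$$D_\alpha(\eta f)=(X_\alpha\eta)f+\eta D_\alpha f$$

for functions $\eta$. This covers Lie derivatives of tensors and spinors, covariant derivatives, and a potential added to $D_0$. We read $\mathcal L_{X_\alpha}$ in (2) as $D_\alpha$.

### The integral

Appendix A of [CD] defines the integral on Fourier transforms of bounded measures. These functionals are uniformly continuous, and the integrand of (1) need not be. For instance, take $X_1=\partial_x$, $X_2=\sin x\,\partial_y$ and $\phi=e^{iy}$, and start at the origin. On paths that first move $z^1$ by $a$ and then $z^2$ by $b$, the integrand is $e^{ib\sin a}$.

So the definition must be extended. We use the time slicing of [CD, (II.66)], with Abel summation when $s=i$. For $\varepsilon\ge0$ put

$$c_\alpha=sh_\alpha+\varepsilon,\qquad \gamma_c(r)=c^{-1/2}e^{-\pi r^2/c}.$$

Let $\tau=T/n$, and let $\xi_j\in\mathbb R^d$ be the increment of $z$ on the $j$-th time slice. Define

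$$I_n^\varepsilon(T)\phi=\int_{\mathbb R^{nd}}R(\xi_1)\cdots R(\xi_n)\phi\;\prod_{j,\alpha}\gamma_{c_\alpha\tau}(\xi_j^\alpha)\,d\xi_j^\alpha,\tag{3}$$

where $R(\xi)=R_0(\tau)R_1(\xi^1)\cdots R_d(\xi^d)$. Then (1) means

$$\lim_{n\to\infty}I_n^0(T)\phi\quad(s=1),\qquad\qquad \lim_{\varepsilon\downarrow0}\lim_{n\to\infty}I_n^\varepsilon(T)\phi\quad(s=i).$$

If $D_0=0$, the integrand of (3) is exactly the functional $\Sigma(T,z)^*\phi$ on a staircase path that moves one coordinate at a time. In general it is the limit of those values as the moves become instantaneous.

This rule reproduces the formula (II.19) that characterizes the integrator in [CD]. Applied to $\exp(-2\pi i\int z^\alpha dm_\alpha)$, with finite measures $m_\alpha$, it gives the limit of

$$\exp\Big(-\pi\tau\sum_{j,\alpha}c_\alpha\, m_\alpha([j\tau,T])^2\Big),$$

which is $e^{-\pi sW(m)}$ in the notation of [CD].

Finally, set

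$$L_0=D_0,\qquad L_\alpha=\frac{c_\alpha}{4\pi}D_\alpha^2\quad(\alpha\ge1),\qquad A=\frac1{4\pi}\sum_{\alpha\ge1}D_\alpha^2,\qquad L^\varepsilon=\sum_{\alpha\ge0}L_\alpha=L+\varepsilon A.$$

Let $\bar L$ be the closure in $L^2$ of $L$ on test sections.

### Results

**Theorem 1.** *Let $N$ be compact and $\phi$ a smooth section.*

**(a)** *Let $s=1$ and $\varepsilon=0$, or $s=i$ and $\varepsilon>0$. Then $I_n^\varepsilon(T)\phi$ converges in $C^\infty$, with error $O(1/n)$. The limit $U_T^\varepsilon\phi$ is the unique smooth solution of $\partial_T\Psi=L^\varepsilon\Psi$ with $\Psi(0)=\phi$, and $U^\varepsilon_TU^\varepsilon_{T'}=U^\varepsilon_{T+T'}$.*

*Now let $s=i$ and $\varepsilon\downarrow0$.*

**(b)** *If $U_T^\varepsilon\phi$ converges in distributions, uniformly for $T\in[0,T_0]$, then the limit solves (2).*

**(c)** *Let $h$ be definite and $D_0=0$. If (2) has a smooth solution $\Psi$ on $[0,T_0]$, then $U_T^\varepsilon\phi\to\Psi(T)$ in $C^\infty$, uniformly on $[0,T_0]$.*

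**(d)** *Let $h$ and $D_0$ be arbitrary. If $\bar L$ generates a strongly continuous semigroup with $\|e^{T\bar L}\|\le e^{CT}$, then $U_T^\varepsilon\phi\to e^{T\bar L}\phi$ in $L^2$. In particular, whenever $L$ is essentially skew-adjoint, (1) is the unitary group generated by $\bar L$.*

By (b) and (c), in the definite driftless case the oscillatory integral exists in $C^\infty$ exactly when (2) has a smooth solution.

On a noncompact manifold the Gaussian integral is improper, since paths can escape to infinity. For compact $K\subset N$, let $I_{n,K}$ be (3) with $\varepsilon=0$, restricted to paths that lie in $K$ at the start of every slice.

**Theorem 2.** *Let $N$ be any manifold.*

**(a)** *Let $s=1$ and $D_\alpha=X_\alpha$, acting on functions. There is a semigroup of sub-probability kernels $U_T$ such that, for $\phi\in C_c(N)$ and all $x$,*

$$\lim_{K\uparrow N}\ \limsup_{n\to\infty}\big|I_{n,K}(T)\phi(x)-U_T\phi(x)\big|=0 .$$

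*For $\phi\in C_c^\infty$, the function $U_T\phi$ solves (2) in distributions, and $U_T\phi=\phi+TL\phi+O(T^2)$ uniformly on $N$.*

**(b)** *Let $s=i$. Suppose the $R_\alpha(r)$ are unitary on $L^2$ and $L$ is essentially skew-adjoint. Then $I_n^\varepsilon(T)\to e^{T\bar L}$ strongly as $n\to\infty$ and $\varepsilon\downarrow0$, at any relative rate.*

Unitarity holds for scalars when the flows preserve the density, and always for half-densities. Essential skew-adjointness is automatic in the standard situation.

**Proposition 3.** *Let $s=i$, let $h$ be definite, and let $L$ be formally skew-adjoint. Suppose that:*

- *the zeroth-order operators $D_\alpha+D_\alpha^*$, $\alpha\ge1$, are bounded;*
- *$D_0=\sum_{\alpha\ge1}b^\alpha D_\alpha+m$, with $b^\alpha$ and $m$ smooth and bounded;*
- *$\dot x=u^\alpha X_\alpha(x)$ has a solution on $[0,1]$ for every initial point and every $u\in L^2$.*

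*Then $L$ is essentially skew-adjoint.*

The last hypothesis only says that the driftless map $\Sigma$ exists. The first and last are automatic on compact $N$.

## 3. Proof of Theorem 1

### One time step

Put $G_0(t)=R_0(t)$, and $G_\alpha(t)=\int\gamma_{c_\alpha t}(r)R_\alpha(r)\,dr$ for $\alpha\ge1$. By Fubini's theorem,

$$I_n^\varepsilon(T)=V^n,\qquad V=G_0(\tau)G_1(\tau)\cdots G_d(\tau).$$

In every norm used below, $\|R_\alpha(r)\|$ grows at most exponentially. Hence these integrals converge absolutely when $\operatorname{Re}c_\alpha>0$. The kernel $\gamma_{ct}$ is an approximate identity and satisfies $\partial_t\gamma_{ct}=\frac c{4\pi}\gamma_{ct}''$. Integrating by parts in $r$ gives, for test sections $f$,

$$G_\alpha(t)f=f+\int_0^tG_\alpha(u)L_\alpha f\,du .\tag{4}$$

For $\alpha=0$, (4) is immediate.

**Lemma 4.** *In any norm for which $\|G_\alpha(t)\|\le e^{Ct}$ for all $\alpha$, we have for $\tau\le1$*

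$$\|Vf-f-\tau L^\varepsilon f\|\le C'\tau^2\sum_{\alpha,\beta}\|L_\beta L_\alpha f\| .$$

*Proof.* By (4),

$$Vf-f=\sum_\alpha\int_0^\tau G_0(\tau)\cdots G_{\alpha-1}(\tau)G_\alpha(u)L_\alpha f\,du .$$

Expanding each integrand in the same way shows that it differs from $L_\alpha f$ by $O(\tau\sum_\beta\|L_\beta L_\alpha f\|)$. ∎

### Proof of (a)

We use only that $\operatorname{Re}c_\alpha>0$. Choose a Riemannian metric and a metric connection on $E$, and let

$$\langle f,g\rangle_k=\sum_{j\le k}\int(\nabla^jf,\nabla^jg)$$

be the inner product of the Sobolev space $H^k$. Estimates are uniform on bounded time intervals.

**Stability.** Write $D=D_\alpha$ and $X=X_\alpha$. Then $\nabla^jDf$ equals $\nabla_X\nabla^jf$ plus terms of order at most $j$ in $f$. So the top-order terms of $\langle Df,g\rangle_k+\langle f,Dg\rangle_k$ add up to $\sum_j\int X(\nabla^jf,\nabla^jg)$. One integration by parts gives

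$$|\langle Df,g\rangle_k+\langle f,Dg\rangle_k|\le C\|f\|_k\|g\|_k .\tag{5}$$

Taking $g=f$ yields $\|R_\alpha(r)\|_k\le e^{C|r|}$. Applying (5) to the pair $(Df,f)$ yields

$$\operatorname{Re}\big(c\langle D^2f,f\rangle_k\big)\le-(\operatorname{Re}c)\|Df\|_k^2+C|c|\,\|Df\|_k\|f\|_k\le\frac{C^2|c|^2}{4\operatorname{Re}c}\|f\|_k^2 .\tag{6}$$

Since $L_\alpha$ commutes with $G_\alpha$, (4) says that $u(t)=G_\alpha(t)f$ solves $u'=L_\alpha u$. Hence $\|G_\alpha(t)\|_k\le e^{C_kt}$. With Lemma 4 we obtain

$$\|V^n\|_k\le e^{C_k'n\tau},\qquad \|Vf-f-\tau L^\varepsilon f\|_k\le C_k'\tau^2\|f\|_{k+4}.\tag{7}$$

**Existence.** Let $u_\tau(t)=V^{\lfloor t/\tau\rfloor}\phi$. By (7), these sections are bounded in every $H^k$, and in every $H^k$

$$u_\tau(t)=\phi+\int_0^tL^\varepsilon u_\tau(r)\,dr+O(\tau).$$

By Sobolev embedding and Arzelà–Ascoli, $u_\tau$ converges in $C^\infty$ along some sequence $\tau\to0$, locally uniformly in $t$. The limit satisfies $\Psi(t)=\phi+\int_0^tL^\varepsilon\Psi$, so it is a smooth solution.

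**Convergence.** Let $\Psi$ be any smooth solution. By (7) and Taylor's formula, $V\Psi(t)-\Psi(t+\tau)=O(\tau^2)$ in every $H^k$. Therefore

$$V^n\phi-\Psi(n\tau)=\sum_{j=0}^{n-1}V^{n-1-j}\big[V\Psi(j\tau)-\Psi((j+1)\tau)\big]=O(n\tau^2).$$

Thus $I_n^\varepsilon(T)\phi=\Psi(T)+O(1/n)$. In particular the smooth solution is unique, and uniqueness gives the semigroup law. ∎

Uniqueness also shows that $U_t^\varepsilon$ commutes with $L^\varepsilon$.

### Proof of (b) and (c)

For (b), let $\varepsilon\to0$ in

$$\langle U_T^\varepsilon\phi,f\rangle=\langle\phi,f\rangle+\int_0^T\langle U_t^\varepsilon\phi,\,L^*f+\varepsilon A^*f\rangle\,dt .$$

In (c) we have $L=\pm iA$. Let $H_t$ be the semigroup for $A$ given by (a). It commutes with $A$, so $H_{\varepsilon t}\Psi(t)$ solves $\partial_tu=(L+\varepsilon A)u$. By uniqueness,

$$U_t^\varepsilon\phi=H_{\varepsilon t}\Psi(t)=\Psi(t)+O(\varepsilon)$$

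in every $H^k$. ∎

### Proof of (d)

The next lemma is a form of Trotter's approximation argument [Tr].

**Lemma 5.** *Suppose $\bar L$ generates a strongly continuous semigroup $S_t$ on $L^2$. Let $Q_j(t)$, $0\le t\le T$, be uniformly bounded operators, piecewise strongly continuous in $t$. Put $B_j(t)=\int_0^tQ_j$. Suppose that for each test section $f$,*

$$e_j(t)f:=Q_j(t)f-f-B_j(t)\bar Lf\to0$$

*uniformly in $t$. Then $Q_j(t)\to S_t$ strongly, uniformly in $t$.*

*Proof.* The $e_j(t)$ are uniformly bounded on the domain of $\bar L$ with its graph norm, and test sections are dense there. So $e_j(t)\to0$ uniformly on compact subsets of that domain. For a test section $g$,

$$\frac d{du}B_j(u)S_{t-u}g=S_{t-u}g+e_j(u)S_{t-u}g .$$

Integration gives $B_j(t)g\to\int_0^tS_ug\,du$. Taking $g=Lf$, we get

$$Q_j(t)f\to f+\int_0^tS_uLf\,du=S_tf.$$

Test sections are dense in $L^2$, which finishes the proof. ∎

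Under the hypothesis of (d), $\operatorname{Re}\langle Lf,f\rangle\le C\|f\|^2$. By (6), $A$ satisfies an inequality of the same form. Hence $\|U_t^\varepsilon\|_{L^2}\le e^{C't}$, uniformly for $\varepsilon\le1$. Moreover

$$U_t^\varepsilon f=f+\int_0^tU_u^\varepsilon(L+\varepsilon A)f\,du=f+\int_0^tU_u^\varepsilon Lf\,du+O(\varepsilon).$$

Lemma 5 applies. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### Part (b)

By the spectral theorem for the unitary group $R_\alpha$, we have $G_\alpha(t)=\exp(c_\alpha tD_\alpha^2/4\pi)$. This is a contraction, and it has a strong limit as $\varepsilon\downarrow0$. For a test section $f$, Lemma 4 gives $Vf=f+\tau Lf+O(\tau^2+\tau\varepsilon)$ in $L^2$. Summing, we find that $Q(t)=V^{\lfloor t/\tau\rfloor}$ satisfies

$$Q(t)f=f+\int_0^tQ(u)Lf\,du+O(\tau+\varepsilon).$$

Lemma 5 applies. ∎

Here the damping can also be removed at fixed $n$. The result is then Trotter's formula, as used by Nelson [Ne] and anticipated in [CD, (II.67)].

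### Part (a)

We exhaust $N$ by compact sets, as in the usual construction of a minimal semigroup, and compare with Theorem 1.

The $G_\alpha$ are positive and fix constants, so Lemma 4 holds in the supremum norm. Put $P_K=1_KV$, so that $I_{n,K}=P_K^n$. First let $\phi\in C_c^\infty$ with $0\le\phi\le1$. Choose an exhaustion by compact sets $K_j\subset\operatorname{int}K_{j+1}$ with $\operatorname{supp}\phi\subset K_1$, and write $P_j=P_{K_j}$.

**A compact model.** For each $j$ choose nonnegative test functions $\eta,W,\chi$ such that:

- $\eta=1$ near $K_j$, and $\operatorname{supp}\eta\subset\operatorname{int}K_{j+1}$;
- $W\ge j|L\eta|$, and $\operatorname{supp}W\subset K_{j+1}\setminus K_j$;
- $\chi=1$ near $K_{j+1}$.

Embed a neighbourhood of $\operatorname{supp}\chi$ in a compact manifold, for example by doubling a smoothly bounded domain. There apply Theorem 1(a) to the operators $\chi X_\alpha$ and $\chi Y-W$. We obtain a semigroup $\tilde U_t$ with generator $\tilde L$. It is positive, being a limit of positive operators.

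Put $\psi_j(t)=\tilde U_t\phi$. This is supported in $\operatorname{supp}\chi$, so it is a test function on $N$.

The function $g=\eta+1/j$ satisfies $g\ge\phi$ and $\tilde Lg=L\eta-Wg\le0$. Hence $0\le\psi_j(t)\le\tilde U_tg\le g$. In particular,

$$0\le\psi_j\le1/j\quad\text{outside }K_{j+1}.\tag{8}$$

Similarly $\psi_j\le1$, because $\tilde L1\le0$. On $K_{j+1}$ we have $\partial_t\psi_j=(L-W)\psi_j$, so Lemma 4 gives

$$V\psi_j(t)=\psi_j(t+\tau)+\tau W\psi_j(t)+O(\tau^2)\quad\text{on }K_{j+1}.\tag{9}$$

**Comparison.** For bounded $n\tau$ we claim that

$$P_j^n\phi-C_jn\tau^2\ \le\ \psi_j(n\tau)\ \le\ P_{j+1}^n\phi+1/j+C_jn\tau^2 .\tag{10}$$

This holds for $n=0$. For the inductive step, apply $V$ to (10) and use (9). This gives the left inequality on $K_j$, where $W=0$, and the right inequality on $K_{j+1}$, where $W\psi_j\ge0$. Outside those sets the inequalities follow from $\psi_j\ge0$ and from (8), respectively.

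Let $a_j$ and $b_j$ be the lower and upper limits of $P_j^n\phi(x)$ as $\tau\to0$ and $n\tau\to t$. Both increase with $j$, and (10) gives

$$a_j\le b_j\le\psi_j(t,x)\le a_{j+1}+1/j .$$

So all three sequences have a common limit $U_t\phi(x)$. Since $P_K^n\phi$ increases with $K$, this proves the stated convergence. It extends to $C_c(N)$ by linearity and uniform approximation. The Riesz representation theorem makes $U_t$ a sub-probability kernel.

**The equation.** Each $\psi_j$ solves (2) on $K_j$, and $\psi_j\to U_t\phi$ boundedly. So $U_t\phi$ solves (2) in distributions.

For $K\supset\operatorname{supp}\phi$, Lemma 4 gives $P_K\phi=\phi+\tau L\phi+O(\tau^2)$ and $P_KL\phi=L\phi+O(\tau)$, uniformly in $K$. Since $P_K$ is a contraction, summing gives $U_t\phi=\phi+tL\phi+O(t^2)$.

**The semigroup law.** Let $f_j=(\psi_j(t')-1/j)_+$. These functions lie in $C_c(N)$ and tend boundedly to $U_{t'}\phi$. Let $n\tau\to t$ and $n'\tau\to t'$. Apply $P_k^n$, with $k>j$, to (10) at step $n'$. This gives

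$$P_j^{n+n'}\phi-1/j-o(1)\ \le\ P_k^nf_j\ \le\ P_k^{n+n'}\phi+o(1).$$

Let $\tau\to0$, then $k\to\infty$, then $j\to\infty$. We obtain $U_tU_{t'}\phi=U_{t+t'}\phi$. ∎

**Remark.** The proof of (10) uses only that $V$ is positive, that $V1\le1$, and that $Vf=f+\tau Lf+O(\tau^2)$ on compact sets. By Taylor's formula, the Gaussian average of $f\circ\exp(\tau Y+\xi^\alpha X_\alpha)$ has these properties, with exploding paths counted as zero. So polygonal paths give the same integral as staircase paths.

## 5. Proof of Proposition 3

We combine Friedrichs mollifiers [Fr] with the usual cutoff argument for complete metrics (compare [St]). No ellipticity or bracket condition is needed.

By von Neumann's criterion, it suffices to show that $v\in L^2$ and $Lv=\lambda v$ with $\lambda=\pm1$ imply $v=0$. Write $Df=(D_1f,\dots,D_df)$. Let $\mathcal V\subset L^2$ be the completion of the test sections in the norm $(\|f\|^2+\|Df\|^2)^{1/2}$. The form

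$$q(f,g)=\pm\frac i{4\pi}\sum_{\alpha\ge1}\langle D_\alpha f,D_\alpha^*g\rangle+\langle D_0f,g\rangle$$

is bounded on $\mathcal V$ and equals $\langle Lf,g\rangle$ on test sections. Hence $\operatorname{Re}q(f,f)=0$ on $\mathcal V$. If $v\in\mathcal V$, then $\lambda\|v\|^2=\operatorname{Re}q(v,v)=0$. It remains to prove that $v\in\mathcal V$.

**Step 1: $\eta v\in\mathcal V$ for every test function $\eta$.** We may assume that $\eta$ is supported in a trivializing chart $\mathbb R^p$. By the Leibniz rule, $w=\eta v$ satisfies

$$\sum D_\alpha^2w=w_0+\sum D_\alpha w_\alpha$$

with compactly supported $w_0,w_\alpha\in L^2$. Sums here are over $\alpha\ge1$.

Consider families of operators with kernels $\delta^{-p}k(\delta,x,(x-y)/\delta)$, where $k(\delta,x,\zeta)$ is smooth up to $\delta=0$ and vanishes for $|\zeta|\ge1$. By Young's inequality, such a family maps each compactly supported $L^2$ section to a bounded set in $L^2$.

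This class is closed under commutators with $D_\alpha$. For the zeroth-order part this is clear. Commuting with $a\cdot\partial$ replaces $k$ by

$$a(x)\cdot\partial_xk+\frac{a(x)-a(x-\delta\zeta)}{\delta}\cdot\partial_\zeta k+(\operatorname{div}a)(x-\delta\zeta)\,k ,$$

which has the same form.

A standard mollifier $J=J_\delta$ belongs to the class. We have

$$[D_\alpha^2,J]=2D_\alpha[D_\alpha,J]-[D_\alpha,[D_\alpha,J]],\qquad JD_\alpha=D_\alpha J-[D_\alpha,J].$$

Therefore $\sum D_\alpha^2Jw=w_0^\delta+\sum D_\alpha w_\alpha^\delta$, with $w_0^\delta$ and $w_\alpha^\delta$ bounded in $L^2$. Pairing with $Jw$ gives $\|DJw\|^2\le C+C\|DJw\|$. So $Jw$ is bounded in $\mathcal V$. It tends to $w$ in $L^2$, and hence $w\in\mathcal V$.

**Step 2: cutoffs.** Given a compact set $K$, we construct a compactly supported Lipschitz function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $K$, and $\sum|X_\alpha\chi|^2\le1$.

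Fix a Riemannian metric. Define another, $g_\delta$, by the dual norm $\sum\omega(X_\alpha)^2+\delta^2|\omega|^2$ on covectors $\omega$. A curve of $g_\delta$-speed at most one satisfies

$$\dot x=u^\alpha X_\alpha(x)+\delta\nu,\qquad |u|,|\nu|\le1 .$$

We claim that for some $\delta$, all such curves on $[0,1]$ starting in $K$ stay in one compact set.

Otherwise there are $\delta_j\to0$ and curves $x_j$ that eventually leave every compact set. Pass to a subsequence with $x_j(0)\to x_*$ and $u_j\rightharpoonup u$ in $L^2$. By hypothesis, the solution $x$ of $\dot x=u^\alpha X_\alpha(x)$ from $x_*$ exists on $[0,1]$. Let $K'$ be a compact neighbourhood of its image, and stop $x_j$ at its first hitting time $t_j$ of $\partial K'$.

Along a further subsequence, $t_j\to t_*$ and the stopped curves converge uniformly. On $[0,t_*]$ the limit solves the same initial value problem as $x$. Thus $x(t_*)\in\partial K'$, a contradiction.

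For the $\delta$ just found, take $\chi=(1-\operatorname{dist}_{g_\delta}(K,\cdot))_+$.

**Step 3: conclusion.** Multiplication by $\chi$ preserves $\mathcal V$, so Step 1 gives $\chi v,\chi^2v\in\mathcal V$. Testing $Lv=\lambda v$ against $\chi^2v$ gives

$$\|\chi Dv\|^2\le C\|v\|\big(\|v\|+\|\chi Dv\|\big),$$

with $C$ independent of $K$. So $\chi v$ stays bounded in $\mathcal V$ as $K\uparrow N$, and $v\in\mathcal V$. ∎

**Application.** Let $M$ be any complete Riemannian manifold, $N$ its orthonormal frame bundle, and $X_\alpha$ the standard horizontal fields. They preserve the natural volume, and Cartan development exists for every $z$. On functions pulled back from $M$, the operator $\sum X_\alpha^2$ is the Laplacian $\Delta$. Theorem 2(b) and Proposition 3 therefore show that the path integral [CD, (IV.58)] equals $e^{iT\Delta/4\pi}\phi$, with no curvature assumption. For compact $M$, Theorem 1(c) gives convergence in $C^\infty$.

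## 6. The remaining restrictions

Example 1 shows that the solvability hypotheses of Theorem 1(c) and (d) cannot be deleted. The next examples concern Theorem 2.

**Example 2: unitary flows alone do not give a group.** On $\mathbb R\times S^1$ take $s=i$, $h=\operatorname{diag}(1,-1)$, $Y=0$ and $X_{1,2}=\partial_x\pm x^3\partial_y$. The flows preserve area, and $\Sigma$ exists for every $z$. Let $\phi=f(x)e^{iy}$ with $0\ne f\in C_c^\infty(1,2)$.

Any linear definition of (1) gives $U_T\phi=u(T,x)e^{iy}$, and (2) becomes

$$\pi\,\partial_Tu+x^3\partial_xu+\tfrac32x^2u=0 .$$

The characteristic through $(T,x)$ starts at $x(1+2Tx^2/\pi)^{-1/2}$, which has modulus less than $\sqrt{\pi/2T}$. So $U_T\phi=0$ for $T\ge\pi/2$, and $U_T$ is not invertible.

**Example 3: for tensors on a noncompact manifold, even the Gaussian integral can diverge.** On $\mathbb R^2$ take $s=1$, $X_1=\partial_x$ and $Y=x^4y\,\partial_y$. Let $\phi=f\,dy$ with $0\le f\in C_c^\infty$ and $f(0,0)>0$. At the origin, the $dy$-component of the integrand is

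$$f(z(T),0)\exp\int_0^Tz(t)^4dt .$$

Its sliced version contains the factor $e^{\tau\xi_1^4}$, and (3) diverges for every $n\ge2$. The Wiener integral diverges too. Indeed, for large $R$, paths that spend time $T/3$ in $[R,R+1]$ and return near $0$ have probability at least $e^{-CR^2}$.

Finally, "in distributions" in Theorem 2(a) cannot be replaced by "classically". There are equations of this type with bounded smooth coefficients and $\phi\in C_c^\infty$ whose solution is not locally Hölder continuous [HHJ].

For $s=i$, I do not decide whether the integral exists outside the cases covered by Theorems 1(c), 1(d) and 2(b).

## References

[AH] S. Albeverio, R. Høegh-Krohn, *Mathematical Theory of Feynman Path Integrals*, Lecture Notes in Math. 523, Springer, 1976.

[Ca] R. H. Cameron, A family of integrals serving to connect the Wiener and Feynman integrals, *J. Math. and Phys.* 39 (1960).

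[CD] P. Cartier, C. DeWitt-Morette, A new perspective on functional integration, *J. Math. Phys.* 36 (1995); arXiv:funct-an/9602005.

[Ch] P. R. Chernoff, Note on product formulas for operator semigroups, *J. Funct. Anal.* 2 (1968).

[DMM] N. Drago, S. Mazzucchi, V. Moretti, Feynman path integrals on compact Lie groups with bi-invariant Riemannian metrics, arXiv:2307.03282.

[DMP] N. Drago, S. Mazzucchi, A. Pinamonti, Chernoff solutions of the heat and the Schrödinger equation in the Heisenberg group, arXiv:2503.18481.

[El] K. D. Elworthy, *Stochastic Differential Equations on Manifolds*, Cambridge Univ. Press, 1982.

[Fr] K. O. Friedrichs, The identity of weak and strong extensions of differential operators, *Trans. Amer. Math. Soc.* 55 (1944).

[Fu] S. Fukushima, Time-slicing approximation of Feynman path integrals on compact manifolds, arXiv:2009.13281.

[HHJ] M. Hairer, M. Hutzenthaler, A. Jentzen, Loss of regularity for Kolmogorov equations, *Ann. Probab.* 43 (2015); arXiv:1209.6035.

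[IW] N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, North-Holland, 1981.

[Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge Univ. Press, 1990.

[KW] F. Kühnemund, M. Wacker, Commutator conditions implying the convergence of the Lie–Trotter products, *Proc. Amer. Math. Soc.* 129 (2001).

[LR] P. D. Lax, R. D. Richtmyer, Survey of the stability of linear finite difference equations, *Comm. Pure Appl. Math.* 9 (1956).

[MMRS] S. Mazzucchi, V. Moretti, I. Remizov, O. Smolyanov, Chernoff approximations of Feller semigroups in Riemannian manifolds, arXiv:2002.06606.

[Ne] E. Nelson, Feynman integrals and the Schrödinger equation, *J. Math. Phys.* 5 (1964).

[St] R. S. Strichartz, Sub-Riemannian geometry, *J. Differential Geom.* 24 (1986).

[Ta] J. Takeuchi, A necessary condition for the well-posedness of the Cauchy problem for a certain class of evolution equations, *Proc. Japan Acad.* 50 (1974).

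[Tr] H. F. Trotter, Approximation of semi-groups of operators, *Pacific J. Math.* 8 (1958).
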